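\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\St}{St}

\title{Smooth sequences of superlinear complexity\\ over binary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the alphabets $\{a,b\}$ over which every smooth sequence has linear factor complexity. Cassaigne and Henry proved that this holds for even alphabets, for odd alphabets without the letter $1$, and for $\{1,3\}$. We show that there is no other case. Over $\{1,b\}$ with $b\ge5$ odd, which they left open, we characterize the sequences of linear complexity, and we find that the worst growth is $n\log\log n$ for $b=5$ and $n\log n$ for $b\ge7$. Over every alphabet of mixed parity, including $\{1,2\}$, we prove by a $2$-adic descent that a generic smooth sequence does not have linear complexity.
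\end{abstract}

\section{Introduction}

The \textbf{Oldenburger--Kolakoski sequence} $1221121221\ldots$ lists the lengths of its own runs \cite{Old,Kol}. One of the oldest questions about it is how many factors it has. Write $p_x(n)$ for the number of distinct factors of length $n$ of a sequence $x$, and say that $x$ has \emph{linear complexity} if $p_x(n)=O(n)$. Dekking \cite{Dek} conjectured that the complexity of the Oldenburger--Kolakoski sequence is of order $n^{\log 3/\log(3/2)}$, but it is not even known to be superlinear.

The question belongs to a wider setting. Fix integers $1\le a<b$. The \emph{derivative} $\Delta x$ of a sequence $x\in\{a,b\}^\NN$ that is not eventually constant is the sequence of the lengths of its runs. The sequence $x$ is \emph{smooth} if all its iterated derivatives exist and belong to $\{a,b\}^\NN$. It is then determined by its \emph{column sequence}
\[
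\Phi(x):=\bigl((\Delta^d x)_0\bigr)_{d\ge0},
\]
which can be any element of $\{a,b\}^\NN$ \cite{BJP}.

Taken together, the smooth sequences have at least $cn^\rho$ factors of length $n$, where $\rho=\log(a+b)/\log\frac{a+b}{2}>1$ \cite{CH1}. This gives no lower bound for an individual sequence, because the factors may be spread among uncountably many of them. What is known about individual sequences depends on the parity of the letters.

\begin{enumerate}
\item \textbf{Same parity.} The fixed points of $\Delta$ are generated by primitive substitutions \cite{Sing}. A description of all smooth sequences by substitutions was given over $\{1,3\}$ by Jamet, Marcovici, Poirier and de la Rue \cite{JMPR}, and over all these alphabets by Cassaigne and Henry \cite{CH2}. The latter prove that the complexity is linear in the following cases:
\begin{itemize}
\item for every smooth sequence, when $a\ge2$ or $\{a,b\}=\{1,3\}$;
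\item over $\{1,b\}$ with $b$ odd, when $\Phi(x)$ avoids some word $(1b)^k$ or ends with $(1b)^\infty$.
\end{itemize}
They leave the remaining sequences over $\{1,b\}$, $b\ge5$, as an open case.

\item \textbf{Mixed parity.} Here it was conjectured that every smooth sequence has complexity of order $n^\rho$ \cite[Conjecture~1.21]{CH2}. Mitchell, Walton and Whittaker \cite{MWW} refuted this over the alphabets $\{1,8k\}$, where they found smooth sequences of linear complexity. For odd $k$, they also proved that a single smooth sequence can contain all possible factors. Over $\{1,2\}$, as far as we know, no smooth sequence has been proved to have superlinear complexity.
\end{enumerate}

Our main result is that the list of Cassaigne and Henry is complete. In particular,
\[
\begin{array}{c}\text{all smooth sequences over }\{a,b\}\\ \text{have linear complexity}\end{array}
\iff
\begin{array}{c}a\equiv b \pmod 2,\text{ and}\\ a\ge2\text{ or }b=3,\end{array}
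\]
and over every other alphabet the smooth sequences of linear complexity form a meagre set. After some preparation (Section~\ref{sec:tools}), we settle the open case of the odd alphabets (Section~\ref{sec:odd}), where the growth of $p_x(n)/n$ can be read from the alternating factors of $\Phi(x)$. We then treat all mixed alphabets (Section~\ref{sec:mixed}), by choosing the column sequence so as to lower the $2$-adic valuation of certain return times. This choice is essential to the argument, and the complexity of the Oldenburger--Kolakoski sequence itself remains open.

\section{Objects and tools}\label{sec:tools}

\subsection{Smooth sequences and the smooth shift}

We put $\bar a=b$ and $\bar b=a$, and we call $\bar u$ the \emph{complement} of a word $u$. The length of $u$ is $|u|$ and the sum of its letters is $\Sigma(u)$. The constants implied by $\ll$, $\gg$ and $\asymp$ depend only on the alphabet.

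The set of smooth sequences is compact and $\Phi$ is a continuous bijection onto $\{a,b\}^\NN$, hence a homeomorphism. A property is \emph{generic} if it holds on a dense $G_\delta$ subset. It holds for \emph{almost every} smooth sequence if it holds almost surely when the letters of $\Phi(x)$ are independent and uniform.

Unless stated otherwise, smooth sequences are one-sided. The derivative of a bi-infinite sequence is defined in the same way, its origin being the run that contains the index $0$. Let $X$ be the subshift of bi-infinite smooth sequences. For a subshift $M$, we write $\LL(M)$ for its set of factors. Recall that $M$ is minimal when every word of $\LL(M)$ occurs in all sufficiently long words of $\LL(M)$.

\subsection{Integration and states}

For $s\in\{a,b\}$ and a word or sequence $u$, set
\[
\rho_s(u):=s^{u_0}\,\bar s^{\,u_1}\,s^{u_2}\,\bar s^{\,u_3}\cdots .
\]
Thus $\rho_a(u)$ and $\rho_b(u)$ are the two words with run lengths $u$, and $|\rho_s(u)|=\Sigma(u)$. For $v=s_1\cdots s_d$, set $\rho_v:=\rho_{s_d}\circ\cdots\circ\rho_{s_1}$. If $z$ is smooth, then $\rho_v(z)$ is smooth and its column sequence begins with $s_d\cdots s_1$. We will use the following known facts.

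\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(i)] Every word of $\LL(X)$ is a factor of a one-sided smooth sequence \emph{(\cite[Theorem~1.30]{CH1}; see also \cite[Section~2.3]{MWW})}.
\item[(ii)] The subshift $X$ has no periodic point. If $M\subset X$ is a minimal subshift, then $\Delta M$ is minimal, and so is the orbit closure of $\rho_s(z)$ for all $z\in M$ and $s\in\{a,b\}$ \emph{\cite[Section~2.4 and Proposition~2.4]{MWW}}.
\end{enumerate}
\end{proposition}

The map $\rho_v$ is not a morphism. To keep track of the defect, we let words act on \emph{states} $v\in\{a,b\}^*$. The empty state is fixed, and
\[
(vs)\cdot u:=\begin{cases}(v\cdot u)\,s&\text{if }|\rho_v(u)|\text{ is even},\\ (v\cdot u)\,\bar s&\text{otherwise.}\end{cases}
\]
By induction on $|v|$, we have
\begin{equation}\label{eq:action}
\rho_v(uw)=\rho_v(u)\,\rho_{v\cdot u}(w),\qquad v\cdot(uw)=(v\cdot u)\cdot w,
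\end{equation}
and $v\mapsto v\cdot u$ is a permutation of $\{a,b\}^d$ compatible with taking prefixes. These automata go back to Chv\'atal \cite{Chv} and were studied by Shen \cite{Shen} and MacAulay \cite{Mac}. We say that $u$ \emph{fixes} $v$ if $v\cdot u=v$.

\subsection{Recognition of blocks}

Let $x$ be smooth and let $z=\Delta^dx$. Then $x=\rho_v(z)$ for some $v\in\{a,b\}^d$, and \eqref{eq:action} cuts $x$ into the words $\rho_{v_i}(z_i)$, where $v_i=v\cdot(z_0\cdots z_{i-1})$. The interval occupied by $\rho_{v_i}(z_i)$ is the \emph{block of level $d$} and index $i$. Its \emph{letter} is $z_i$ and its \emph{state} is $v_i$. Both are recovered from the word $\rho_{v_i}(z_i)$ by taking run lengths $d$ times. A block of level $d$ has length at most $b^d$, and the blocks of level $d+1$ correspond to the runs of $z$.

Throughout the paper, $r:=b+1$.

\begin{lemma}\label{lem:recog}
Suppose that $x$ carries the same word on two intervals $I$ and $I+t$. Among the blocks of level $d$ contained in $I$, all but the first $r$ and the last $r$ are translated by $t$ onto blocks of level $d$, with the same letters and states.
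\end{lemma}

\begin{proof}
Call a block contained in $I$ \emph{good} if its translate is a block of the same level. The two blocks then carry the same word, so they have the same letter and state. At level $0$ all blocks are good.

Assume the result at level $d$. A block of level $d+1$ is good as soon as its sub-blocks of level $d$ and their two neighbours are good, since their translates then form a complete run of $\Delta^dx$. So a block of level $d+1$ contained in $I$ is good unless it meets the first $r+1$ or the last $r+1$ blocks of level $d$ in $I$. If $r+1$ of them met the first $r+1$, then the first $r$ of them would each consist of a single sub-block. This would give $r>b$ consecutive letters $1$ in $\Delta^{d+1}x$, which is impossible. The other end is symmetric.
\end{proof}

\section{Odd alphabets}\label{sec:odd}

In this section the alphabet is $\{1,b\}$, with $b=2q+1$ and $q\ge2$. Let $x$ be smooth and let $t=\Phi(x)$. Put $\tau_d:=0$ if $t_d=t_{d+1}$, and $\tau_d:=1$ otherwise. For $k\ge0$, let $J(k)$ be the length of the longest run of $1$s in $(\tau_d)_{d\le k}$. Finally, set
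\[
g(J):=\begin{cases}\log(J+2)&\text{if }b=5,\\ J+1&\text{if }b\ge7.\end{cases}
\]

\begin{theorem}\label{thm:odd}
There are constants $c_1,c_2>0$, depending only on $b$, with the following property. If $\Phi(x)$ does not end with $(1b)^\infty$, then for all sufficiently large $L$,
\[
g\bigl(J(c_1\log L)\bigr)\ \ll\ \max_{1\le n\le L}\frac{p_x(n)}{n}\ \ll\ g\bigl(J(c_2\log L)\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:odd}
Let $b\ge5$ be odd. Over $\{1,b\}$, the following statements hold.
\begin{enumerate}
\item[(i)] A smooth sequence has linear complexity if and only if its column sequence avoids some word $(1b)^k$ or ends with $(1b)^\infty$.
\item[(ii)] Every smooth sequence satisfies $p_x(n)\ll n\log n$ if $b\ge7$, and $p_x(n)\ll n\log\log n$ if $b=5$, for large $n$. For a generic smooth sequence, the reverse inequality holds for infinitely many $n$.
\item[(iii)] For almost every smooth sequence, $\max_{n\le L}p_x(n)/n$ is of order $\log\log L$ if $b\ge7$, and of order $\log\log\log L$ if $b=5$.
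\end{enumerate}
\end{corollary}

\begin{proof}
When $\Phi(x)$ ends with $(1b)^\infty$, the complexity is linear by \cite{CH2}. Otherwise we apply the theorem. For (i), $J$ is bounded exactly when $\Phi(x)$ avoids some $(1b)^k$. For (ii), we always have $J(k)\le k+1$, and generically $J(k)\ge k/2$ for infinitely many $k$. For (iii), the $\tau_d$ are independent and uniform, so $J(k)\sim\log_2k$ almost surely.
\end{proof}

\subsection{Recoding and weights}

We use the recoding and the substitutions of \cite{JMPR}. Let $y^d$ be the sequence of the runs of $\Delta^dx$, written with the symbols
\[
\A=1,\qquad \B=b,\qquad \C=1^b,\qquad \D=b^b.
\]
Its letters alternate between $\{\A,\C\}$ and $\{\B,\D\}$, and they correspond to the blocks of level $d+1$. We have $y^d=\varphi_{\tau_d}(y^{d+1})$, where
\[
\varphi_0:\begin{cases}\A\mapsto\A\\ \B\mapsto\D\\ \C\mapsto\A(\B\A)^q\\ \D\mapsto\D(\C\D)^q\end{cases}
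\qquad
\varphi_1:\begin{cases}\A\mapsto\B\\ \B\mapsto\C\\ \C\mapsto\B(\A\B)^q\\ \D\mapsto\C(\D\C)^q.\end{cases}
\]
Indeed, all runs have odd length, so the runs of the symbol $t_{d+1}$ in $\Delta^{d+1}x$ are those that start at even indices, and the even indices are those that produce runs of $t_d$ in $\Delta^dx$.

The \emph{weight at level $d$} of a word over $\{\A,\B,\C,\D\}$ is the length of the word over $\{1,b\}$ obtained by applying $\varphi_{\tau_0}\circ\cdots\circ\varphi_{\tau_{d-1}}$ and decoding. Let $\alpha_d,\beta_d,\gamma_d,\delta_d$ be the weights of the four letters. They start from $(1,1,b,b)$, and one step sends $(\alpha,\beta,\gamma,\delta)$ to
\[
\begin{array}{ll}
\bigl(\alpha,\ \delta,\ (q+1)\alpha+q\beta,\ (q+1)\delta+q\gamma\bigr)&\text{if }\tau_d=0,\\[2pt]
\bigl(\beta,\ \gamma,\ (q+1)\beta+q\alpha,\ (q+1)\gamma+q\delta\bigr)&\text{if }\tau_d=1.
\end{array}
\]

\begin{lemma}\label{lem:weights}
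Every letter has weight at most $2\delta_d$ at level $d$, and $\delta_{d+1}\ge2\delta_d$. If $\ell=0$ or $\tau_{\ell-1}=0$, then every factor of $y^\ell$ of length $k\ge2$ has weight $\asymp k\delta_\ell$ at level $\ell$.
\end{lemma}

\begin{proof}
The recursion preserves the inequalities $\alpha\le\gamma$ and $\beta\le\delta$, and these imply $\gamma\le2\delta$ at the next step. Moreover $\delta_{d+1}\ge q\delta_d$. If $\tau_{\ell-1}=0$, then $\beta_\ell=\delta_{\ell-1}$ and $\delta_\ell\le2b\,\delta_{\ell-1}$. Hence $\beta_\ell\ge\delta_\ell/(2b)$, which also holds for $\ell=0$. It remains to note that at least $k/3$ letters of the factor belong to $\{\B,\D\}$.
\end{proof}

The restriction of $\varphi_1$ to $\{\A,\B,\C\}$ is primitive, with characteristic polynomial $(T+1)(T^2-T-q)$. Therefore
\[
|\varphi_1^j(\A)|\asymp|\varphi_1^j(\B)|\asymp|\varphi_1^j(\C)|\asymp\lambda^j,\qquad \lambda:=\tfrac12\bigl(1+\sqrt{1+4q}\bigr).
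\]
We have $\lambda=q=2$ if $b=5$, and $2<\lambda<q$ if $b\ge7$. The words $W_j:=\varphi_1^j(\D)$ satisfy
\begin{equation}\label{eq:W}
W_{j+1}=\varphi_1^j(\C)\bigl(W_j\,\varphi_1^j(\C)\bigr)^q,
\end{equation}
so that
\begin{equation}\label{eq:Wlength}
|W_j|\asymp(j+1)2^j\quad\text{if }b=5,\qquad |W_j|\asymp q^j\quad\text{if }b\ge7.
\end{equation}
Thus $\D$ grows faster than the other letters under $\varphi_1$, which is not the case over $\{1,3\}$. As in Pansiot's study of fixed points of morphisms \cite{Pan}, these unequal growth rates are responsible for the logarithmic factors.

\subsection{The upper bound}

Let $m_d$ be the least weight at level $d$ of a two-letter factor of $y^d$. Write $d=\ell+j$, where $j$ is maximal with $\tau_\ell=\cdots=\tau_{d-1}=1$. Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:md}
m_d\gg\lambda^j\delta_\ell\ge2^d,\qquad \frac{\delta_d}{m_d}\ll\frac{|W_j|}{\lambda^j}.
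\end{equation}
Fix $n\ge b$. Let $d^-$ be the last level with $\delta_{d^-}\le n$, and let $d^+\ge d^-$ be the first level with $m_{d^+}\ge n$. By \eqref{eq:md}, $d^+\le c_2\log n$ for a suitable $c_2$. If $d:=d^+-1$ exceeds $d^-$, then $m_d<n$ and $\delta_d>2^{d-d^--1}n$. Comparing with \eqref{eq:Wlength} and \eqref{eq:md}, we get in all cases
\[
d^+-d^-+1\ll g\bigl(J(c_2\log n)\bigr).
\]

An interval of length $n$ meets the images of at most three letters of $y^{d^+}$. Let $d\ge d^-$ be the first level at which it meets at most three.
\begin{itemize}
\item If $d=d^-$, the word it carries is determined by these letters and by its starting point in the image of the first one. That image has length at most $2n$.
\item If $d>d^-$, the interval meets between $4$ and $3b$ letters of $y^{d-1}$. The word is determined by these letters and by the place, in the interval, where the image of the first one ends.
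\end{itemize}
Each value of $d$ thus contributes $O(n)$ words. This proves the upper bound in Theorem~\ref{thm:odd}.

\subsection{The lower bound}

Assume that $\tau$ contains infinitely many $0$s, and that $\tau_\ell=\cdots=\tau_{\ell+N-1}=1$, with $\ell=0$ or $\tau_{\ell-1}=0$. We will find, for large $N$, an integer $n\ll b^{\ell+N}$ such that $p_x(n)\gg n\,g(N)$. This gives the lower bound in the theorem, which is trivial when $J(c_1\log L)$ is bounded.

Let $e\ge\ell+N$ be the first index after $\ell$ with $\tau_e=0$. Since $y^{e+1}$ has infinitely many letters in $\{\B,\D\}$, the sequence $y^e$ has infinitely many letters $\D$. As $q\ge2$, each $y^i$ with $\ell\le i<e$ then contains $\D\C\D$ infinitely often. So, for every $j<N$, the word
\[
U_j:=W_j\,\varphi_1^j(\C)\,W_j
\]
occurs infinitely often in $y^\ell$. We fix one occurrence of it far from the origin.

Call \emph{gap} a word without $\D$ lying between two letters $\D$. By \eqref{eq:W}, the central gap $G_j$ of $U_j$ has length
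\[
|G_j|=|\varphi_1^j(\C)|+2\sum_{i<j}|\varphi_1^i(\C)|\asymp\lambda^j,
\]
which increases strictly with $j$. The other gaps of $U_j$ are words $G_i$ with $i<j$. Let the \emph{core} of $U_j$ be the factor $\D G_j\D$ together with the $r$ letters of $y^\ell$ on each side of it. By Lemma~\ref{lem:weights}, we can choose $n\asymp\lambda^N\delta_\ell$ such that all cores have weight at most $n/2$ at level $\ell$. Note that $n\ll b^{\ell+N}$.

Call $j<N$ \emph{admissible} if $W_j$ has weight at least $n$. This holds whenever $|W_j|/\lambda^N$ exceeds a suitable constant. By \eqref{eq:Wlength}, for large $N$ the admissible values include
\begin{itemize}
\item all $j<N$ with $j\ge N\log\lambda/\log q+O(1)$, if $b\ge7$;
\item all $j<N$ with $j\ge N-\frac12\log_2N$, if $b=5$.
\end{itemize}
Their number is therefore $\gg g(N)$.

For each admissible $j$, at least $n/2$ intervals of length $n$ contain the image of the core, and they all lie in the image of $U_j$. Suppose that two such intervals, attached to $j\ge j'$, carry the same word. By Lemma~\ref{lem:recog} at level $\ell+1$, the factor $\D G_j\D$ occurs in $U_{j'}$, at the same position relative to the interval. This forces $j'=j$, the occurrence is the central one, and the two intervals coincide. Hence $p_x(n)\gg n\,g(N)$, and Theorem~\ref{thm:odd} is proved.

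\section{Mixed alphabets}\label{sec:mixed}

We now assume that $a+b$ is odd, and we denote by $\kappa$ a one-sided fixed point of $\Delta$.

\begin{theorem}\label{thm:mixed}
Over every mixed alphabet, a generic smooth sequence satisfies
\[
\limsup_{n\to\infty}\frac{p_x(n)}{n}=\infty.
\]
More precisely:
\begin{enumerate}
\item[(i)] If some minimal subshift of $X$ is invariant under complementation or periodic under $\Delta$, then there is $\varepsilon>0$ such that a generic smooth sequence satisfies $p_x(n)\ge n^{1+\varepsilon}$ for infinitely many $n$.
\item[(ii)] Otherwise, $p_x(n)/n\to\infty$ for $x=\kappa$ and for all the sequences $x=\rho_v(\kappa)$.
\end{enumerate}
\end{theorem}

We do not have to decide which case occurs. For (i), we will produce words that visit exponentially many states, in the following sense.

\begin{definition}
For a nonempty word $W$ and a state $v$, let
\[
\St_v(W):=\{v\cdot P \mid P\text{ is a prefix of }W,\ P\ne W\}.
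\]
We say that $X$ \emph{branches} if there is $\eta>0$ such that, for all large $t$, there exist $W\in\LL(X)$ and $v\in\{a,b\}^{2t}$ with $\#\St_v(W)\ge2^{\eta t}$.
\end{definition}

\subsection{From states to factors}

Blocks of the same level are not known to have comparable lengths, so we sort them by scale before counting.

\begin{lemma}\label{lem:count}
Let $x$ be smooth, let $d\ge1$, and put $L:=4(2r+1)b^d$. If $N$ blocks of level $d$, all of index at least $L$, have distinct states, then $p_x(n)\gg nN/d$ for some $n\le L$.
\end{lemma}

\begin{proof}
For a block $B$ of level $d$, let $E(B)$ be the union of the $2r+1$ consecutive blocks centred at $B$. Its length lies between $1$ and $L/4$. Hence there is a power of two $n\le L$ such that $N'\gg N/d$ of the given blocks satisfy $n/4\le|E(B)|<n/2$. Consider the pairs $(B,I)$, where $B$ is one of these $N'$ blocks and $I\supset E(B)$ is an interval of length $n$. There are at least $N'n/2$ pairs. It suffices to show that a given word is carried by $I$ for at most $12r+4$ of them.

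Fix one interval $I_0$ carrying this word. For each such pair, Lemma~\ref{lem:recog} shows that the translation from $I$ to $I_0$ sends $B$ to a block $B'$ with the same state. The block $B'$ determines the pair: its state gives $B$, and its position then gives $I$.

All but at most $4r$ blocks of $I_0$ have $2r$ blocks of $I_0$ on each side. If $B'$ is one of these, Lemma~\ref{lem:recog} applied from $I_0$ to $I$ shows that $E(B')$ is the translate of $E(B)$. So $E(B')\subset I_0$ has length at least $n/4$. A point belongs to at most $2r+1$ of the sets $E(B')$, so there are at most $4(2r+1)$ such blocks $B'$.
\end{proof}

\begin{proposition}\label{prop:generic}
If $X$ branches, then there is $\varepsilon>0$ such that a generic smooth sequence satisfies $p_x(n)\ge n^{1+\varepsilon}$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Take $0<\varepsilon<\eta/(2\log_2b)$. For each $k$, the set of smooth sequences such that $p_x(n)\ge n^{1+\varepsilon}$ for some $n\ge k$ is open. By Baire's theorem, it is enough to prove that it is dense.

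Fix a word $h$. Take $t$ large, let $W$ and $v$ be as in the definition, and put $d:=2t+|h|$. The word $W$ has arbitrarily long left extensions in $\LL(X)$. By Proposition~\ref{prop:known}, some smooth sequence $z$ begins with $PW$, where $|P|\ge4(2r+1)b^d$. Choose $v'$ with $v'\cdot P=v$, and let $x:=\rho_{v'h}(z)$. The column sequence of $x$ begins with the reversal of $h$, and the blocks of level $d$ coming from $W$ have at least $2^{\eta t}$ distinct states. Lemma~\ref{lem:count} gives $n\ll b^d$ with $p_x(n)/n\gg2^{\eta t}/d$. For large $t$, this implies $n\ge k$ and $p_x(n)\ge n^{1+\varepsilon}$.
\end{proof}

\subsection{Sums and parities}

The hypothesis that $a+b$ is odd is used only through the next lemma. Relations of this kind, between the sums attached to neighbouring states, appear in \cite{Mac}.

\begin{lemma}\label{lem:sums}
For every word $u$,
\begin{equation}\label{eq:one}
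\Sigma(\rho_a u)+\Sigma(\rho_b u)=(a+b)\,\Sigma(u).
\end{equation}
If $\Sigma(u)$ is even, then
\begin{equation}\label{eq:two}
\Sigma(\rho_{aa}u)+\Sigma(\rho_{ba}u)=\frac{(a+b)^2}{2}\,\Sigma(u).
\end{equation}
In particular, if $u$ is nonempty and $\Sigma(u)$ is even, then for some $s\in\{a,b\}$ the $2$-adic valuation of $\Sigma(\rho_{sa}u)$ is smaller than that of $\Sigma(u)$.
\end{lemma}

\begin{proof}
The words $w:=\rho_a(u)$ and $\bar w=\rho_b(u)$ have length $\Sigma(u)$, and $w_i+\bar w_i=a+b$. This gives \eqref{eq:one}. Let $e=abab\cdots$. The left-hand side of \eqref{eq:two} equals $\sum_i(w_i+\bar w_i)e_i$, which is $(a+b)^2|w|/2$ when $|w|$ is even. As $a+b$ is odd, its valuation is one less than that of $\Sigma(u)$.
\end{proof}

Since $|\rho_{vs}(u)|=\Sigma(\rho_vu)$, the definition of the action yields the following rule for a word $u$ that fixes $v$. If $|\rho_vu|$ and $\Sigma(\rho_vu)$ are both even, then $u$ fixes the four states $vss'$. Otherwise it fixes none of them. In the second case, the number of visited states doubles.

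\begin{lemma}\label{lem:double}
Let $U$ and $u$ fix $v$, and assume that $|\rho_vu|$ or $\Sigma(\rho_vu)$ is odd. If $UW$ and $UuW$ are prefixes of $W'$, then for all $s,s'\in\{a,b\}$,
\[
\#\St_{vss'}(W')\ge2\,\#\St_v(W).
\]
\end{lemma}

\begin{proof}
The states $v_1:=(vss')\cdot U$ and $v_2:=v_1\cdot u$ begin with $v$, and they are distinct by the rule above. For each prefix $P\neq W$ of $W$, the states $v_1\cdot P$ and $v_2\cdot P$ are distinct elements of $\St_{vss'}(W')$ that begin with $v\cdot P$.
\end{proof}

\begin{definition}
A minimal subshift \emph{respects parity} if there is $R$ such that, in each of its points, any two occurrences of the same word of length $R$ are at an even distance.
\end{definition}

\subsection{Subshifts that do not respect parity}

\begin{proposition}\label{prop:oddreturns}
If some minimal subshift of $X$ does not respect parity, then $X$ branches.
\end{proposition}

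\begin{proof}
Let $z$ be a point of this subshift with $z_{-1}\ne z_0$, and let $y:=(\Delta z)_0(\Delta z)_1\cdots$. A \emph{$k$-return} is a nonempty word $u$ such that $u\,y_0\cdots y_{k-1}$ is a prefix of $y$. Consider the following property of a state $v$:
\begin{quote}
$\mathcal P(v)$: for every $k$, some $k$-return $u$ fixes $v$, with $|\rho_vu|$ even and $\Sigma(\rho_vu)$ odd.
\end{quote}

\emph{The empty state has property $\mathcal P$.} By minimality, every factor of $z$ lies in all sufficiently long factors. Some of these occur twice at an odd distance, so every factor of $z$ occurs at positive indices of both parities. In particular, for every $m$ there is an odd $t>0$ with $z_{t-1}\cdots z_{t+m}=z_{-1}\cdots z_m$. The word $z_0\cdots z_{t-1}$ consists of an even number of complete runs. Their lengths form a prefix $u$ of $y$ with $\Sigma(u)=t$, which is a $k$-return if $m$ is large.

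\emph{If $\mathcal P(v)$ holds, then $\mathcal P(vsa)$ holds for some $s$.} The returns given by $\mathcal P(v)$ fix $va$ and $vb$. By \eqref{eq:one}, each of them has $\Sigma(\rho_{vs}u)$ odd for one value of $s$. We can therefore find a family containing $k$-returns for all $k$, on which this value $s$ and the parity of $\Sigma(\rho_{vsa}u)$ are both constant.

In this family, take a $k$-return $u$ and a $(|u|+k)$-return $u'$. Then $u'u$ is a $k$-return. Both $u$ and $u'$ exchange $vsa$ and $vsb$, so $u'u$ fixes $vsa$, and
\[
\rho_{vsa}(u'u)=\rho_{vsa}(u')\,\rho_{vsb}(u).
\]
The length of this word is $\Sigma(\rho_{vs}u')+\Sigma(\rho_{vs}u)$, which is even. Its sum is congruent modulo $2$ to
\[
\Sigma(\rho_{vsa}u)+\Sigma(\rho_{vsb}u)=(a+b)\,\Sigma(\rho_{vs}u),
\]
which is odd. This proves $\mathcal P(vsa)$.

We obtain states $v_t$ of length $2t$ with property $\mathcal P$, each extending the previous one. Put $W_0:=y_0$ and $W_{t+1}:=uW_t$, where $u$ is a $|W_t|$-return given by $\mathcal P(v_t)$. These words are prefixes of $y$, and Lemma~\ref{lem:double} with $U$ empty gives $\#\St_{v_t}(W_t)\ge2^t$.
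\end{proof}

\subsection{Periodic subshifts}

When all minimal subshifts respect parity, no state has property $\mathcal P$, and the returns to longer and longer prefixes fix more and more states. We will then change the family of returns as we go. The next lemma provides families linked by a constant matrix. It uses Durand's method of return words \cite{Dur}; related statements about $\kappa$ are \cite[Theorem~1.40]{CH1} and \cite[Theorem~E]{MWW}.

\begin{lemma}\label{lem:generations}
Let $M\subset X$ be a minimal subshift with $\Delta^pM=M$ for some $p\ge1$, and assume that $M,\Delta M,\dots,\Delta^{p-1}M$ respect parity. Then there exist $y\in M$, nonempty prefixes $w_0,w_1,\dots$ of $y_0y_1\cdots$ of increasing lengths, a $k\times k$ integer matrix $Q$, and for each $i\ge0$ nonempty words $u_{i,1},\dots,u_{i,k}$, called \emph{generation $i$}, such that for all $i$ and $j$:
\begin{enumerate}
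\item[(a)] $u_{i+1,j}$ is a product of words of generation $i$, in which $u_{i,l}$ is used $Q_{lj}$ times;
\item[(b)] there is a possibly empty product $U$ of words of generation $i$ such that $Uw_i$ and $Uu_{i,j}w_i$ are prefixes of $w_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R\ge2$ suitable for the $p$ subshifts, and fix $w\in\LL(M)$ of length $R$. Let $\mathcal W$ be the set of words of $\LL(M)$ that begin with $w$. A \emph{return} is a nonempty word $u$ with $uw\in\mathcal W$. Cutting at the occurrences of $w$ writes each return as a product of first returns. By minimality there are finitely many first returns, say $u_1,\dots,u_k$.

Let $d$ be a large multiple of $p$ and let $z\in M$, so that $\Delta^dz\in M$. Each occurrence of $w$ in $\Delta^dz$ expands in $z$ to $\rho_\omega(w)$ for some state $\omega\in\{a,b\}^d$. We claim that $\omega$ does not depend on the occurrence. Suppose that the states of two occurrences agree in their first $j<d$ letters. Then the occurrences expand in $\Delta^{d-j}z$ to the same word, of length at least $R$. These two copies are at an even distance, so they start runs of the same symbol in $\Delta^{d-j-1}z$. Hence the next letters of the states agree too, which proves the claim.

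Every word of $\LL(M)$ occurs in $\Delta^dz$. It follows that all returns fix $\omega$, and that $\rho_\omega(W)\in\LL(M)$ for all $W\in\mathcal W$.

Two successive integrations strictly lengthen any word with at least two letters. So, for $d$ large, $\rho_\omega(w)$ contains all the words $u_jw$. Let $h$ be its prefix before the first occurrence of $w$. For $W\in\mathcal W$ and for a return $u$, put
\[
F(W):=h^{-1}\rho_\omega(W),\qquad \theta(u):=h^{-1}\rho_\omega(u)\,h,
\]
where $h^{-1}$ deletes the prefix $h$. The second word is well defined because $\rho_\omega(u)h$ is a prefix of $\rho_\omega(uw)$, which begins with $h$. The map $F$ sends $\mathcal W$ to itself and preserves the prefix order. Since returns fix $\omega$, we have $F(uW)=\theta(u)F(W)$ whenever $W$ and $uW$ belong to $\mathcal W$. In particular $\theta$ sends returns to returns, and it is multiplicative.

Set $w_i:=F^i(w)$ and $u_{i,j}:=\theta^i(u_j)$. Let $Q_{lj}$ be the number of factors $u_l$ in the decomposition of $\theta(u_j)$. Then (a) holds. For $i=0$, (b) holds because $w_1$ begins with $w$ and contains $u_jw$. Applying $F^i$ gives (b) for all $i$. Finally, the words $w_i\in\LL(M)$ are nested prefixes, so by compactness they converge to the right half of a point of $M$.
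\end{proof}

\begin{proposition}\label{prop:periodic}
Assume that all minimal subshifts of $X$ respect parity, and that one of them is periodic under $\Delta$. Then $X$ branches.
\end{proposition}

\begin{proof}
We use the objects given by Lemma~\ref{lem:generations}. Call a pair $(v,i)$ \emph{stable} if all words of generation $i$ fix $v$. For a stable pair, define the row vectors
\[
\ell(v,i):=\bigl(|\rho_v u_{i,j}|\bigr)_{j\le k},\qquad f(v,i):=\bigl(\Sigma(\rho_v u_{i,j})\bigr)_{j\le k}.
\]
By (a) and \eqref{eq:action}, the pair $(v,i+1)$ is stable too, and
\begin{equation}\label{eq:Q}
\ell(v,i+1)=\ell(v,i)\,Q,\qquad f(v,i+1)=f(v,i)\,Q.
\end{equation}

\paragraph{Step 1: for every $v$, the pair $(v,i)$ is stable when $i$ is large.}
We argue by induction on $|v|$, the empty state being fixed by all words. If $(v,i)$ is stable, then (b) shows that $\rho_v(w_i)$ has two occurrences in $\rho_v(y)$ at distance $|\rho_vu_{i,j}|$. By Proposition~\ref{prop:known}, the orbit closure of $\rho_v(y)$ is minimal, so it respects parity. For large $i$ this distance is therefore even, and generation $i$ fixes $va$ and $vb$.

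\paragraph{Step 2: if $(v,i)$ is stable, then so are the four pairs $(vss',i+k)$.}
By Step~1 and \eqref{eq:Q}, the vectors $\ell(v,i)Q^j$ and $f(v,i)Q^j$ vanish modulo $2$ for large $j$. The kernels of the powers of a $k\times k$ matrix over a field are constant from the $k$-th power on. So both vectors already vanish modulo $2$ for $j=k$.

\paragraph{Step 3: changing generation has a bounded cost.}
For a stable pair, let $K(v,i)\ge0$ be the least $2$-adic valuation of an entry of $f(v,i+k)$. It is finite because the entries are positive. Write the characteristic polynomial of $Q$ as $T^e\chi(T)$, with $c:=\chi(0)\ne0$. The Cayley--Hamilton theorem gives $cQ^k=Q^{k+1}P(Q)$ for some integer polynomial $P$, hence $c^kQ^k=Q^{2k}P(Q)^k$. By \eqref{eq:Q},
\begin{equation}\label{eq:cost}
K(v,i+k)\le K(v,i)+\Gamma,
\end{equation}
where $\Gamma\ge1$ is any integer at least equal to the valuation of $c^k$.

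\paragraph{Step 4: the descent.}
Start from the empty state and $i=0$, and let $K_0$ be the corresponding value of $K$. From a stable pair $(v,i)$, we build the next one as follows.
\begin{itemize}
\item If $\ell(v,i)$ and $f(v,i)$ have only even entries, put $i':=i$. Otherwise put $i':=i+k$, and call this move a \emph{switch}. By Step~2, in both cases generation $i'$ fixes the four states $vss'$.
\item The entries of $f(v,i'+k)$ are therefore even. Take a word $u$ of generation $i'+k$ for which $\Sigma(\rho_vu)$ has valuation $K(v,i')$. Lemma~\ref{lem:sums}, applied to $\rho_v(u)$, gives a letter $s$ with $K(vsa,i')\le K(v,i')-1$. The next pair is $(vsa,i')$.
\end{itemize}
Suppose that $\sigma$ of the first $t$ moves are switches. By \eqref{eq:cost}, the value of $K$ after these moves is at most $K_0+\Gamma\sigma-t$. Since it is nonnegative,
\[
\sigma\ge(t-K_0)/\Gamma.
\]
Now follow the quantity $\#\St_v(w_i)$. It never decreases. At a switch, some word of generation $i$ satisfies the hypothesis of Lemma~\ref{lem:double}, so by (b) the quantity at least doubles. After $t$ moves, the state has length $2t$ and the quantity is at least $2^{(t-K_0)/\Gamma}$. Thus $X$ branches.
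\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:mixed}]
We first prove (i). If $M$ is minimal and invariant under complementation, then each of its points contains arbitrarily long factors together with their complements. Their run lengths give arbitrarily long words that occur in the derivative at indices of both parities. So the minimal subshift $\Delta M$ does not respect parity. Under either hypothesis of (i), Proposition~\ref{prop:oddreturns} or Proposition~\ref{prop:periodic} therefore shows that $X$ branches, and Proposition~\ref{prop:generic} applies.

For (ii), let $Z$ be the subshift of bi-infinite sequences whose factors all occur in $\kappa$. Since $\Delta\kappa=\kappa$, we have $\Delta Z\subset Z$, and so $Z\subset X$. Choose a minimal subshift $M\subset Z$. As no minimal subshift is periodic under $\Delta$, the minimal subshifts $\Delta^jM\subset Z$ are distinct, hence disjoint. Each of them is aperiodic, so it has more than $n$ factors of length $n$. Any $k$ of them have disjoint sets of factors of length $n$ when $n$ is large. This proves that $p_\kappa(n)/n\to\infty$.

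Next, a factor of length $n$ occurring at a positive index of a smooth sequence $z$ can be read from a factor of length $bn+2$ of $\rho_s(z)$. Hence $p_{\rho_s(z)}(bn+2)\ge p_z(n)-1$, and $p_x(n)/n\to\infty$ for all $x=\rho_v(\kappa)$.

These sequences are dense. In case (ii), each of the open sets $\{x\mid \exists n,\ p_x(n)>kn\}$ is therefore dense, and Baire's theorem gives the first assertion of the theorem. In case (i) that assertion is immediate.
\end{proof}

Together with the results of \cite{CH2} recalled in the introduction, Corollary~\ref{cor:odd} and Theorem~\ref{thm:mixed} give the announced classification.

\begin{corollary}
If $a\equiv b\pmod2$, and $a\ge2$ or $b=3$, then all smooth sequences over $\{a,b\}$ have linear complexity. Over every other binary alphabet, the smooth sequences of linear complexity form a meagre set.
\end{corollary}

\section{Perspectives}

\subsection{A polynomial bound over $\{1,2\}$}

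The hypothesis of Theorem~\ref{thm:mixed}(i) holds over the alphabets $\{1,8k\}$, because the substitutive sequence constructed in \cite{MWW} is fixed by $\Delta^2$. It also holds whenever $X$ is minimal, as is conjectured over $\{1,2\}$. In case (ii), our argument gives no rate of growth.

\begin{problem}
Does the smooth shift over $\{1,2\}$ contain a minimal subshift that is invariant under complementation or periodic under $\Delta$?
\end{problem}

\subsection{Typical and individual sequences}

Over odd alphabets, Corollary~\ref{cor:odd} describes almost every smooth sequence. Over mixed alphabets we only reach generic ones. The descent needs control of a long initial part of the column sequence, since Lemma~\ref{lem:count} loses a factor equal to the level. That loss would disappear if blocks of the same level were known to have comparable lengths.

\begin{problem}
Over a mixed alphabet, is $p_x(n)/n$ unbounded for almost every smooth sequence? Is it unbounded for the fixed points of $\Delta$?
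\end{problem}

\end{document}
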